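\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\centerline{\Large\bf Family Rigidity without the Fixed Point Formula}
\vskip 10mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We give a short proof of the family rigidity theorem of Liu and
Ma for Witten's elliptic operators. It uses no fixed point formula. The
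convergence of the index series and the location of its possible poles are read
off from the finite generation of equivariant $K$-theory. The same argument
yields the Jacobi forms and the vanishing theorems for families.\\

{\bf 0 Introduction}. Consider a fibration $\pi:M\to B$ of compact manifolds
with closed fibre $X$, and an action of $S^1$ on $M$ along the fibres. An
invariant family $P$ of elliptic operators on the fibres has an index
\begin{equation}
\Ind(P)\in K_{S^1}(B).
\end{equation}
We call $P$ {\em rigid} if the equivariant Chern character
$\ch_g(\Ind(P))\in H^*(B)$ does not depend on $g\in S^1$. The main theorem of
Liu and Ma [{\bf LiuMa}, Theorem 2.1] says that the operators introduced by
Witten [{\bf W}] are rigid in this sense.

For $B$ a point, Witten's conjectures were proved by Taubes [{\bf T}] and
Bott--Taubes [{\bf BT}], and then by Liu [{\bf Liu1}], [{\bf Liu2}] through
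modular invariance. Dessai and Jung [{\bf DJ}] gave a detailed treatment of the
convergence and holomorphy questions. There are also approaches through
equivariant elliptic cohomology, due to Rosu [{\bf R}], who treats families as
well, and to Ando--Basterra [{\bf AB}]. Liu, Ma and Zhang [{\bf LiuMaZ}] refined
the family theorem to $K$-theory; that refinement is not considered here. All of
these proofs work on the fixed point set.

The simplest proof known to us is Liu's, which [{\bf LiuMa}] extends to
families. It has five steps:
\begin{enumerate}\itemsep0pt
\item[(1)] express the index series by the (family) Lefschetz fixed point
formula;
\item[(2)] check that the local terms are doubly periodic;
\item[(3)] compute their modular transformations;
\item[(4)] show that the real poles of the local terms cancel in the sum;
\item[(5)] move any other pole to the real axis by a modular transformation.
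\end{enumerate}

We replace (1) and (4) by one algebraic observation. Choose an equivariant
bundle $E$ such that $(TX\otimes\bC)\oplus E$ is a product bundle, with weights
$w_1,\dots,w_r$. Then
\begin{equation}
\bigotimes_{m\ge1}S_{q^m}(TX)=
\frac{\bigotimes_{m\ge1}\Lambda_{-q^m}(E)}
{\prod_{m\ge1}\prod_{j=1}^r(1-q^mz^{w_j})}.
\end{equation}
The denominator is a scalar which does not vanish for $|z|=1$, $|q|<1$. The
numerator acts on the finitely generated module $K_{S^1}(M)$ by a convergent
product of matrices. So the index series is meromorphic, and real poles never
arise. Step (3) then has to be done only for the Taylor series at the identity,
which the ordinary family index theorem computes. Step (2) is not needed
either, since a character has the period $1$ and a modular transformation
supplies the second period.

The use of modular invariance, and step (5) in particular, is Liu's idea. The
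reading of the Taylor series in Borel cohomology goes back to Miller
[{\bf Mi}], and its meromorphic continuation was obtained by localization in
[{\bf DJ}] and [{\bf R}]. The new point, to our knowledge even when $B$ is a
point, is the use of (0.2) and finite generation in place of localization. We
quote only the non-equivariant family index theorem and basic facts on
equivariant $K$-theory.

The plan is the following. Section 1 shows that the index series converges.
Section 2 proves the family rigidity theorem. Section 3, which is not needed for
rigidity, obtains the Jacobi forms and vanishing theorems of
[{\bf LiuMa}, \S3] from the same formulas.

\section{\normalsize The equivariant index series}

In Section 1.1 we fix notation and state the facts that we quote. In Section 1.2
we continue the index series meromorphically. No condition on Pontrjagin classes
is imposed in this section.

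\subsection{\normalsize The index bundle}

Let $\pi:M\to B$ be as above, with $\dim X=2k$ and vertical tangent bundle $TX$.
Let $V$ be a real $S^1$-vector bundle of rank $2l$ on $M$. As in
[{\bf LiuMa}], $TX$ and $V$ carry $S^1$-equivariant spin structures. For spin
bundles this can be arranged by passing to the double cover of $S^1$, which does
not affect rigidity. We write $\Delta(V)=\Delta^+(V)\oplus\Delta^-(V)$ for the
spinor bundle of $V$, and $D^X\otimes W$ for the family of Dirac operators
twisted by $W$. Cohomology has complex coefficients.

Write $R(S^1)=\bZ[z,z^{-1}]$. We use the following two facts.
\begin{enumerate}
\item[(K1)] Every complex $S^1$-vector bundle on $M$ is a direct summand of
$M\times U$ for some finite dimensional representation $U$
[{\bf S}, Proposition 2.4].
\item[(K2)] $K_{S^1}(M)$ is a finitely generated $R(S^1)$-module
[{\bf S}, Proposition 5.4].
\end{enumerate}
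One sees (K2) by induction over finitely many equivariant cells: the ring
$R(S^1)$ is Noetherian, and each cell contributes $R(S^1)$ or
$R(S^1)/(z^m-1)$.

Recall the definition of the index bundle [{\bf AS}, \S2]. One adds a product
bundle $B\times U'$ to the domain of the operator so as to make it surjective on
every fibre, and takes the kernel bundle minus $B\times U'$. This can be done
equivariantly, since weight vectors span a dense space of sections. The result
is an $R(S^1)$-linear map $W\mapsto\Ind(D^X\otimes W)$ from $K_{S^1}(M)$ to
$K_{S^1}(B)=K(B)\otimes R(S^1)$.

Fix $p\ge0$ and a class $\beta\in H_{2p}(B)$, and define the $R(S^1)$-linear map
\begin{equation}
I:K_{S^1}(M)\to\bC[z,z^{-1}],\qquad
I(W)(z)=\big\langle\ch_z(\Ind(D^X\otimes W)),\beta\big\rangle .
\end{equation}
The operator $D^X\otimes W$ is rigid exactly when $I(W)$ is constant for all $p$
and $\beta$.

Let $u\in H^2(BS^1)$ be the first Chern class of the representation $z$, and put
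$u=2\pi it$. For a class $\alpha$ in the Borel cohomology $H^*_{S^1}(M)$,
completed with respect to degree, set
\[
\int\alpha=\langle\pi_*\alpha,\beta\rangle\in\bC[[t]],
\]
where $\pi_*$ is integration along the fibre. This map is $\bC[[t]]$-linear. The
coefficient of $t^j$ in $\int\alpha$ comes from the component of $\alpha$ of
degree $2(k+p+j)$.

\begin{prop}\label{taylor}
For $W\in K_{S^1}(M)$, we have in $\bC[[t]]$
\begin{equation}
I(W)(e^{2\pi it})=\int\widehat A(TX)_{S^1}\ch(W)_{S^1}.
\end{equation}
\end{prop}

\pf The ordinary family index theorem ([{\bf AS}],
[{\bf LaM}, Corollary III.15.5]) states that
$\ch(\Ind(D^X\otimes W))=\pi_*(\widehat A(TX)\ch(W))$, with the appropriate
choice of grading on spinors. Apply it to the associated family
\[
M\times_{S^1}S^{2N+1}\longrightarrow B\times\bC P^N .
\]
The construction of the index bundle commutes with forming associated bundles.
So if the equivariant index is $\sum_jE_jz^j$ with $E_j\in K(B)$, the index of
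the associated family has Chern character $\sum_j\ch(E_j)e^{ju}$. Pairing with
$\beta$ gives (1.2) modulo $t^{N+1}$, and $N$ is arbitrary. \epf

\subsection{\normalsize Convergence of the index series}

Let $\Lambda_y=\sum_jy^j\Lambda^j$ and $S_y=\sum_jy^jS^j$ be the total exterior
and symmetric powers; real bundles are complexified first. For $\tau$ in the
upper half plane $\bH$, put
\[
s=q^{1/2}=e^{\pi i\tau},\qquad z=e^{2\pi it}.
\]
We label Witten's four elements of $K_{S^1}(M)[[s]]$ by
$\ve=\ve_1\ve_2\in\{00,10,01,11\}$:
\begin{equation}
\Theta_\ve(V)=W_\ve\otimes\bigotimes_{m\ge1}\Lambda_{y_m}(V)\otimes
\bigotimes_{m\ge1}S_{q^m}(TX).
\end{equation}
Here $W_\ve$ and $y_m$ are given by the following table, whose last column is
used in Section 2.2.
\[
\begin{array}{c|c|c|c}
\ve& W_\ve & y_m & \kappa_\ve(x)\\ \hline
00&\Delta^+(V)-\Delta^-(V)&-q^m&2i\sin\pi x\\
10&\Delta(V)&q^m&2\cos\pi x\\
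01&1&-q^{m-1/2}&1\\
11&1&q^{m-1/2}&1
\end{array}
\]
We apply $I$ to power series in $s$ coefficient by coefficient.

\begin{thm}\label{conv}
There is a meromorphic function $F_\ve(t,\tau)$ on $\bC\times\bH$, of period $1$
in $t$, with the following properties.

(a) It is holomorphic at $(t,\tau)$ if $t\in\bR$, and also if
$t\notin\bQ+\bQ\tau$.

(b) As a function of $(t,s)$ it is holomorphic near $\bR\times\{|s|<1\}$, and
there its Taylor series in $s$ is $I(\Theta_\ve(V))(e^{2\pi it})$.
\end{thm}

\pf By (K1), write $(TX\otimes\bC)\oplus E=M\times U$, and let $w_1,\dots,w_r$
be the weights of $U$. From $S_y(TX)\Lambda_{-y}(TX)=1$ and
$\Lambda_{-y}(TX)\Lambda_{-y}(E)=\prod_j(1-yz^{w_j})$ we get (0.2). Hence
\begin{equation}
Q\cdot\Theta_\ve(V)=W_\ve\prod_{m\ge1}\Xi_m,
\end{equation}
where
\[
Q(z,s)=\prod_{m\ge1}\prod_{j=1}^r(1-q^mz^{w_j}),\qquad
\Xi_m=\Lambda_{-q^m}(E)\,\Lambda_{y_m}(V).
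\]

By (K2), choose a column $e=(e_1,\dots,e_N)^T$ of generators of $K_{S^1}(M)$,
and write $W_\ve=\xi e$ with $\xi$ a row over $R(S^1)$. For each of the finitely
many nonzero bundles $\Lambda^\mu E\otimes\Lambda^\nu V$, choose a matrix
$A_{\mu\nu}(z)$ over $R(S^1)$ with
$(\Lambda^\mu E\otimes\Lambda^\nu V)\,e=A_{\mu\nu}e$, taking
$A_{00}={\rm Id}$. Then $\Xi_me=A_me$, where
\[
A_m(z,s)=\sum_{\mu,\nu}(-q^m)^\mu y_m^\nu A_{\mu\nu}(z).
\]
Since $I$ is $R(S^1)$-linear,
\begin{equation}
I(W_\ve\,\Xi_1\cdots\Xi_m)=\xi\,A_1\cdots A_m\,I(e).
\end{equation}

For $|s|<1$ we have $\|A_m-{\rm Id}\|\le C|s|^m$, with $C$ independent of $m$
and locally uniform in $z\in\bC^*$. So, as $m\to\infty$, (1.5) converges locally
uniformly to a holomorphic function $G(z,s)$ on $\bC^*\times\{|s|<1\}$. By
(1.4), and because $\Xi_m\equiv1$ modulo $s^m$, the Taylor series of $G$ in $s$
is $Q\cdot I(\Theta_\ve(V))$.

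Set $F_\ve=G/Q$. The product $Q$ is holomorphic on the same domain and has no
zero with $|z|=1$. This gives (b) and the first half of (a). At a zero of $Q$ we
have $w_jt+m\tau\in\bZ$ for some $j$ and some $m\ge1$. This forces $w_j\ne0$ and
$t\in\bQ+\bQ\tau$, which gives the second half of (a). \epf

\section{\normalsize Family rigidity theorem}

The theorem is stated in Section 2.1. In Section 2.2 we deduce it from Theorem
\ref{conv} and the modular behaviour of the Taylor series of $F_\ve$ at $t=0$.

\subsection{\normalsize Statement of the theorem}

A power series of operators is called rigid if each coefficient is rigid.

\begin{thm}[Liu--Ma]\label{main}
(a) The operators $D^X\otimes\Theta_\ve(TX)$, $\ve=10,01,11$, are rigid.

(b) If $p_1(V)_{S^1}=p_1(TX)_{S^1}$, then all four operators
$D^X\otimes\Theta_\ve(V)$ are rigid.
\end{thm}

In the notation of [{\bf LiuMa}], the elements $\Theta_\ve(V)$ for
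$\ve=00,10,01,11$ are, in this order,
\[
(\Delta^+(V)-\Delta^-(V))\otimes\Theta^*_q(TX|V),\qquad
\Delta(V)\otimes\Theta'_q(TX|V),
\]
\[
\Theta_q(TX|V),\qquad \Theta_{-q}(TX|V).
\]
Thus Theorem \ref{main} is the whole of [{\bf LiuMa}, Theorem 2.1]. Part (a) is
contained in the case $V=TX$ of (b).

\subsection{\normalsize Proof of the theorem}

With Section 3 in view, we assume more generally that
\begin{equation}\label{anomaly}
p_1(V)_{S^1}-p_1(TX)_{S^1}=n\,u^2\quad\mbox{for some }n\in\bZ.
\end{equation}
Theorem \ref{main} concerns $n=0$.

Up to factors depending only on $\tau$, the four Jacobi theta functions are
\begin{equation}
\theta_\ve(x,\tau)=\kappa_\ve(x)\prod_{m\ge1}
(1+y_me^{2\pi ix})(1+y_me^{-2\pi ix}).
\end{equation}
Put $L_\tau=\bZ+\bZ\tau$. The product shows that $\theta_\ve$ is entire in $x$,
with simple zeros exactly on $\frac12(\ve_1+\ve_2\tau)+L_\tau$. It is odd for
$\ve=00$ and even otherwise, and
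\begin{equation}\label{quasi}
\theta_\ve(x+1,\tau)=\pm\theta_\ve(x,\tau),\qquad
\theta_\ve(x+\tau,\tau)=\pm q^{-1/2}e^{-2\pi ix}\theta_\ve(x,\tau).
\end{equation}

Let $\pm2\pi ix_j$ and $\pm2\pi iv_j$ be the formal equivariant Chern roots of
$TX\otimes\bC$ and $V\otimes\bC$. Label $\Delta^\pm(V)$ so that
$\ch(W_{00})_{S^1}=\prod_j\kappa_{00}(v_j)$; the other labelling only changes a
sign. Then $\widehat A(TX)_{S^1}\ch(\Theta_\ve(V))_{S^1}$ is the expansion in
$s$ of
\begin{equation}
\Phi_\ve(\tau)=\prod_{j=1}^k\frac{2\pi ix_j}{\theta_{00}(x_j,\tau)}\;
\prod_{j=1}^l\theta_\ve(v_j,\tau),
\end{equation}
and (\ref{anomaly}) reads
\begin{equation}\label{roots}
\sum_jv_j^2-\sum_jx_j^2=nt^2 .
\end{equation}

\begin{lemma}\label{germ}
For each $\tau\in\bH$, the Taylor series of $F_\ve(t,\tau)$ at $t=0$ is
$\int\Phi_\ve(\tau)$.
\end{lemma}

\pf In both series the coefficient of $t^j$ is a holomorphic function of $s$ on
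the unit disc. For the first this is Theorem \ref{conv}(b). For the second, the
coefficient is a polynomial in the Taylor coefficients of $x/\theta_{00}(x,\tau)$
and $\theta_\ve(x,\tau)$ at $x=0$. By Theorem \ref{conv}(b) and Proposition
\ref{taylor}, these two functions of $s$ have the same expansion at $s=0$. \epf

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in
SL_2(\bZ)$, put $\lambda=c\tau+d$ and $\tau'=(a\tau+b)/\lambda$, so that
$\lambda L_{\tau'}=L_\tau$. Let $\ve'$ be the unique label with
\begin{equation}\label{label}
\lambda\cdot\tfrac12(\ve'_1+\ve'_2\tau')\equiv\tfrac12(\ve_1+\ve_2\tau)
\pmod{L_\tau}.
\end{equation}
Note that $\ve'=00$ exactly when $\ve=00$. The next lemma is the classical
transformation law (cf.\ [{\bf Ch}]); we will not need the value of the
constant.

\begin{lemma}\label{theta}
There is $C_\ve\ne0$, independent of $x$, such that
\[
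\theta_{\ve'}(x/\lambda,\tau')=C_\ve\,e^{\pi icx^2/\lambda}\,\theta_\ve(x,\tau).
\]
\end{lemma}

\pf The quotient $h(x)=\theta_{\ve'}(x/\lambda,\tau')/\theta_\ve(x,\tau)$ is
even and entire, and has no zeros. By (\ref{quasi}), $h'/h$ changes by a constant
under each translation in $L_\tau$. Its derivative is therefore entire and
elliptic, hence constant, and the odd function $h'/h$ equals $\alpha x$ for some
$\alpha$. Under $x\mapsto x+\lambda$, the logarithmic derivative of the
numerator is unchanged, while that of the denominator changes by $-2\pi ic$. So
$\alpha\lambda=2\pi ic$. \epf

\begin{lemma}\label{modular}
Under (\ref{anomaly}), we have as meromorphic functions of $t\in\bC$
\begin{equation}\label{law}
F_{\ve'}(t/\lambda,\tau')=\lambda^pC_{00}^{-k}C_\ve^{\,l}\;
e^{\pi inct^2/\lambda}\,F_\ve(t,\tau).
\end{equation}
\end{lemma}

\pf Let $\Psi$ act on $H^{2j}_{S^1}(M)$ as multiplication by $\lambda^{-j}$. On
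characteristic classes it replaces $x_j,v_j$ by $x_j/\lambda,v_j/\lambda$. So
Lemma \ref{theta} and (\ref{roots}) give
\[
\Psi\Phi_{\ve'}(\tau')=\lambda^{-k}C_{00}^{-k}C_\ve^{\,l}\;
e^{\pi inct^2/\lambda}\,\Phi_\ve(\tau).
\]
Apply $\int$ and use Lemma \ref{germ}. Since the coefficient of $t^j$ comes from
degree $2(k+p+j)$, the left side becomes the Taylor series of
$\lambda^{-k-p}F_{\ve'}(t/\lambda,\tau')$. Thus (\ref{law}) holds near $t=0$,
and hence on $\bC$ by the identity theorem. \epf

\begin{prop}\label{entire}
Under (\ref{anomaly}), $F_\ve(t,\tau)$ is entire in $t$ for each $\tau\in\bH$,
and
\begin{equation}\label{periods}
F_\ve(t+1,\tau)=F_\ve(t,\tau),\qquad
F_\ve(t+\tau,\tau)=e^{-\pi in(2t+\tau)}F_\ve(t,\tau).
\end{equation}
\end{prop}

\pf By Theorem \ref{conv}(a), a pole $t_0$ must lie in $\bQ+\bQ\tau$. So it is a
rational multiple of $c\tau+d$ for some coprime integers $c,d$. Choose $\gamma$
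with bottom row $(c,d)$. Then $t_0/\lambda$ is real, so the left side of
(\ref{law}) is regular at $t_0$, again by Theorem \ref{conv}(a). Hence there is
no pole.

The period $1$ is part of Theorem \ref{conv}. For
$\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ we have
$\lambda=\tau$, so the left side of (\ref{law}) has period $\tau$ in $t$.
Therefore so does $e^{\pi int^2/\tau}F_\ve(t,\tau)$, which is the second
formula. \epf

\noindent{\em Proof of Theorem \ref{main}}: For $n=0$, Proposition \ref{entire}
says that $F_\ve(\cdot,\tau)$ is entire and doubly periodic, so it is constant.
By Theorem \ref{conv}(b), every coefficient of $I(\Theta_\ve(V))$ is then
independent of $z$. As $p$ and $\beta$ are arbitrary, this proves (b), and with
it (a). \epf

\section{\normalsize Jacobi forms and vanishing theorems}

We now allow any $n$ in (\ref{anomaly}). Section 3.1 turns (\ref{law}) and
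(\ref{periods}) into a statement about Jacobi forms, and Section 3.2 draws the
vanishing theorems. These are the results of [{\bf LiuMa}, \S3], which for $B$ a
point are due to Liu [{\bf Liu2}].

\subsection{\normalsize Nonzero anomaly}

Write $\theta_{00}'$ for the derivative in $x$, and put
\[
\widetilde F_{00}=\theta_{00}'(0,\tau)^{k-l}F_{00},\qquad
\widetilde F_\ve=\frac{\theta_{00}'(0,\tau)^k}{\theta_\ve(0,\tau)^l}\,F_\ve
\quad(\ve\ne00).
\]
Up to nonzero numerical constants, these are the index series obtained by using
$V-\dim V$ and $TX-\dim X$ in the exterior and symmetric powers of (1.3). Let
$\Gamma_\ve\subset SL_2(\bZ)$ consist of those $\gamma$ for which $\ve'=\ve$. By
(\ref{label}), $\Gamma_{00}=SL_2(\bZ)$, while $\Gamma_{10}$, $\Gamma_{01}$,
$\Gamma_{11}$ are the groups $\Gamma_0(2)$, $\Gamma^0(2)$, $\Gamma_\theta$,
defined respectively by $c$ even, $b$ even, and $a+c$, $b+d$ both odd.

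As in [{\bf LiuMa}], a holomorphic Jacobi form of weight $w$ and index $n/2$
over $\bZ^2\rtimes\Gamma$ means a holomorphic function $F$ on $\bC\times\bH$
which satisfies (\ref{periods}) and
$F(t/\lambda,\tau')=\lambda^we^{\pi inct^2/\lambda}F(t,\tau)$ for
$\gamma\in\Gamma$.

\begin{thm}\label{jacobi}
Under (\ref{anomaly}), $\widetilde F_\ve$ is a holomorphic Jacobi form of index
$n/2$ over $\bZ^2\rtimes\Gamma_\ve$. Its weight is $w=k+p$ for $\ve\ne00$, and
$w=k-l+p$ for $\ve=00$.
\end{thm}

\pf The leading terms at $x=0$ in Lemma \ref{theta} give
$\theta_{00}'(0,\tau')=\lambda C_{00}\theta_{00}'(0,\tau)$, and
$\theta_{\ve'}(0,\tau')=C_\ve\theta_\ve(0,\tau)$ for $\ve\ne00$. So (\ref{law})
becomes
\[
\widetilde F_{\ve'}(t/\lambda,\tau')=\lambda^we^{\pi inct^2/\lambda}
\widetilde F_\ve(t,\tau)\qquad(\gamma\in SL_2(\bZ)),
\]
an identity of meromorphic functions on $\bC\times\bH$. By Theorem
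\ref{conv}(a), $\widetilde F_\ve$ is holomorphic at $(t_0,\tau_0)$ if
$t_0\notin\bQ+\bQ\tau_0$. Otherwise the left side is holomorphic there for the
$\gamma$ chosen in the proof of Proposition \ref{entire}. That proposition also
gives (\ref{periods}). \epf

\subsection{\normalsize Vanishing theorems}

\begin{cor}\label{negative}
If (\ref{anomaly}) holds with $n<0$, then
$\ch_g(\Ind(D^X\otimes\Theta_\ve(V)))=0$ for all $g\in S^1$ and all $\ve$.
\end{cor}

\pf By Proposition \ref{entire}, the function
$|F_\ve(t,\tau)|\exp(-\pi n(\Imag t)^2/\Imag\tau)$ of $t$ is continuous and
doubly periodic, hence bounded. For $n<0$ it follows that $F_\ve(\cdot,\tau)$ is
bounded and tends to $0$ as $\Imag t\to\infty$. So it is zero. \epf

\begin{thm}
Suppose that $M$ is connected, that the action is nontrivial, and that
$p_1(TX)_{S^1}=n\,u^2$ for some $n\in\bZ$. Then the index of
$D^X\otimes\bigotimes_{m\ge1}S_{q^m}(TX-\dim X)$ has zero equivariant Chern
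character.
\end{thm}

\pf Suppose first that there is a fixed point $x$. Restricting the hypothesis to
$x$ shows that $n$ is the sum of the squares of the rotation numbers of $T_xX$.
These are not all zero, since otherwise $S^1$ would act trivially on $T_xM$, and
so on $M$. Thus $n>0$. Now apply Corollary \ref{negative} with $V=0$ and
$\ve=01$, for which (\ref{anomaly}) holds with $-n$ in place of $n$. Subtracting
$\dim X$ from $TX$ only multiplies the series by a scalar power series in $q$.

If there is no fixed point, the cell induction following (K2) shows that a
product of elements $z^m-1$, $m\ge1$, annihilates $K_{S^1}(M)$. As
$\bC[z,z^{-1}]$ is torsion free, the map $I$ is then zero. \epf

\end{document}
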